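\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\LL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\g{\mathfrak{g}}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}

\begin{document}

\title[A Fre\u{\i}man theorem for approximate polynomials]{A quasipolynomial Fre\u{\i}man theorem for approximate polynomials of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
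Let $\phi$ be a map from $\{1,\dots,N\}$ to an arbitrary abelian group, and suppose that a proportion $1/K$ of its differences of order $s+1$ vanish. We show that $\phi$ agrees with a bracket polynomial of degree at most $s$, involving $\log^{O_s(1)}K$ brackets, on a set of density $\exp(-\log^{O_s(1)}K)$. The converse holds with bounds of the same shape. The previous structure theorem, due to Manners, applies to real-valued maps and has polynomial dimension and, for $s\geq3$, doubly exponential complexity.

The proof extends to all degrees the passage, found by Green and Tao in degree one, from inverse theorems for the Gowers norms to theorems of Fre\u{\i}man type.
\end{abstract}
\maketitle

\section{Introduction}

\textsc{Approximate polynomials.} Let $S$ be a finite subset of an abelian group and let $\phi$ map $S$ to an abelian group $H$. A \emph{$k$-cube in $S$} is a pair $(x,h)$, with $h=(h_1,\dots,h_k)$, such that $x+\omega\cdot h\in S$ for every $\omega\in\{0,1\}^k$. We say that $\phi$ \emph{respects} this cube if
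\[ \Delta_h\phi(x):=\sum_{\omega\in\{0,1\}^k}(-1)^{k-|\omega|}\phi(x+\omega\cdot h) \]
is zero. Write $[N]=\{1,\dots,N\}$.

\begin{definition}[Approximate polynomials]
Let $S\subseteq[N]$. A map $\phi:S\to H$ is a \emph{$K$-approximate polynomial of degree $s$} if it respects at least $N^{s+2}/K$ of the $(s+1)$-cubes in $S$.
\end{definition}

When $s=1$ this says that the graph of $\phi$ has many additive quadruples, and the classification of such maps is a form of Fre\u{\i}man's theorem. Sanders \cite{sanders} proved that theorem with quasipolynomial bounds. These have since been sharpened by Raghavan \cite{raghavan}, and made polynomial over $\F_2^n$ by Gowers, Green, Manners and Tao \cite{ggmt}.

Green and Tao \cite{gt-equiv} showed that the case $s=1$ is quantitatively equivalent to the inverse theorem for the $U^3$ norm; over $\F_2^n$ this was also found by Lovett \cite{lovett}. They suggested that the correspondence should have analogues of higher order, and worked out one of them, deducing the structure of Fre\u{\i}man quadratics on $\F_5^n$ from the inverse theorem for $U^4$. As they point out, that deduction does not appear to preserve good bounds.

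In the integer setting the main result for $s\geq2$ is due to Manners \cite{manners}. He proved that a real-valued $K$-approximate polynomial on a cyclic group of large prime order agrees, on a set of density $K^{-O_s(1)}$, with a \emph{nil-polynomial}. This is a polynomial on a nilpotent Lie group $G$, evaluated along some bounded lift of a polynomial orbit on $G/\Gamma$. The dimension of $G$ is $K^{O_s(1)}$. The complexity, which includes the bound on the lift, is $\exp(K^{O(1)})$ for $s\leq2$ and $\exp\exp(K^{O_s(1)})$ for $s\geq3$. From this theorem in degree $s$ he deduced the inverse theorem for $U^{s+2}$. He also suggested that the dimension ought to be logarithmic and the other parameters quasipolynomial.

Leng, Sah and Sawhney \cite{lss} have since proved the inverse theorem with quasipolynomial bounds. Their argument follows that of Green, Tao and Ziegler \cite{gtz} and does not pass through a structure theorem for approximate polynomials. For recent progress over finite fields, see \cite{green-peluse,milicevic}.\vspace{11pt}

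\textsc{Bracket polynomials.} The basic examples of approximate polynomials are built from sums, products and integer parts. Thus $\lfloor\alpha x\rfloor\lfloor\beta x\rfloor$ and $\lfloor\alpha x\lfloor\beta x\rfloor\rfloor$ are examples of degree two.

\begin{definition}[Bracket polynomials]\label{bracket-def}
A \emph{bracket system} of size $D$ on $\Z^m$ is a list of functions $b_1,\dots,b_D:\Z^m\to\Z$, with positive integer weights $w_1,\dots,w_D$, such that
\[ b_i(x)=\lfloor R_i(x,b_1(x),\dots,b_{i-1}(x))\rfloor \]
for some real polynomial $R_i$ of weighted degree at most $w_i$. The coordinates of $x$ have weight $1$. We write $\cA_w$ for the space of functions given by real polynomials of weighted degree at most $w$ in $x,b_1,\dots,b_D$.

A \emph{bracket polynomial of degree $s$ and size $D$} with values in $H$ is a map
\[ \psi(x)=b_1(x)a_1+\dots+b_D(x)a_D, \]
where $a_1,\dots,a_D\in H$ and $b_1,\dots,b_D$ is a bracket system with all weights at most $s$.
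\end{definition}

No restriction is placed on any of the coefficients, so the size is the only measure of complexity.

Throughout the paper $K\geq3$, and implied constants may depend on $s$. The letter $\LL$ stands for a quantity $(\log K)^C$, where $C$ depends only on $s$ and may change from one occurrence to the next. Bounds of the form $\LL$ or $e^{\LL}$ keep their shape when $K$ is replaced by $e^{\LL}$ a bounded number of times.

Here is our main result.

\begin{theorem}[Structure of approximate polynomials]\label{main}
Let $s\geq1$, let $H$ be any abelian group, let $S\subseteq[N]$, and let $\phi:S\to H$ be a $K$-approximate polynomial of degree $s$. Then there is a bracket polynomial $\psi:\Z\to H$ of degree $s$ and size at most $\LL$ such that $\phi(x)=\psi(x)$ for at least $e^{-\LL}N$ values of $x\in S$.
\end{theorem}

Conversely, any $\phi$ satisfying this conclusion is an $e^{\LL}$-approximate polynomial of degree $s$, as we check in Appendix \ref{converse-app}. The theorem therefore characterises approximate polynomials up to a quasipolynomial change in $K$.

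One need not assume that the domain is dense in an interval. By a \emph{proper progression} of dimension $r$ we mean a set $\{x_0+l_1x_1+\dots+l_rx_r:l_i\in[L_i]\}$ in which the $L_1\cdots L_r$ sums are distinct.

\begin{theorem}[Higher order Fre\u{\i}man theorem]\label{freiman}
Let $s\geq1$, let $A$ be a finite nonempty subset of a torsion-free abelian group, and suppose that $\phi:A\to H$ respects at least $|A|^{s+2}/K$ of the $(s+1)$-cubes in $A$. Then there are a proper progression $P$ of dimension $r\leq\LL$ with $|P|\leq e^{\LL}|A|$, and a bracket polynomial $\psi:\Z^r\to H$ of degree $s$ and size at most $\LL$, such that
\[ \phi(x_0+l_1x_1+\dots+l_rx_r)=\psi(l_1,\dots,l_r) \]
at no fewer than $e^{-\LL}|A|$ points of $A\cap P$.
\end{theorem}

\emph{Remarks.} These theorems are new for $s\geq2$. They give, in the language of brackets, the bounds that Manners suggested, except that the size is a power of $\log K$. Our density of agreement is quasipolynomial where his is polynomial. We do not obtain polynomial bounds, and in particular we do not settle the strong polynomial Fre\u{\i}man--Ruzsa conjecture over $\Z$ raised in \cite{gt-equiv}. The proof takes the theorems of \cite{lss} and \cite{sanders} as input.\vspace{11pt}

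Section \ref{real-sec} treats $H=\R$. Following \cite{gt-equiv}, we apply an inverse theorem to the function $e(\phi(x)y)$, where $e(t)=e^{2\pi it}$. This exhibits $\phi(x)$ as a frequency of a nilsequence of degree $s+1$ in $y$. Green and Tao identify that frequency by a commutator computation special to step two, followed by the large sieve. We show instead that the frequencies of any nilsequence are given approximately by a short list of formulae, and that these formulae have degree only $s$ in $x$. The error is removed by letting the range of $y$ tend to infinity.

Targets such as $\F_2^n$, with $n$ large, cannot be handled in this way. In Section \ref{general-sec} we prove by a separate argument that an approximate polynomial takes many of its values in a subgroup with at most $\LL$ generators, which reduces the general case to the real one. Section \ref{further-sec} contains the proof of Theorem \ref{freiman} and three further consequences.

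\section{The real-valued case}\label{real-sec}

The goal of this section is the following statement.

\begin{proposition}\label{real-prop}
Let $S\subseteq[N]$ and let $\phi:S\to\R$ be a $K$-approximate polynomial of degree $s\geq1$. Then there are a bracket system of size at most $\LL$ and a function $p\in\cA_s$ such that $\phi=p$ at no fewer than $e^{-\LL}N$ points of $S$.
\end{proposition}

Brackets of weight greater than $s$ play no part in $\cA_s$, and we discard them whenever they arise. We shall obtain the proposition from an approximate version.

\begin{lemma}\label{approx-lem}
Let $\phi$ be as in Proposition \ref{real-prop}. For every $\eps>0$ there are a bracket system of size at most $\LL$, a function $p\in\cA_s$ and a set $S'\subseteq S$ with $|S'|\geq e^{-\LL}N$ on which $|\phi-p|\leq\eps$. The bounds do not depend on $\eps$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{real-prop}]
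Fix $N$, $s$ and $D$. We claim that the systems of size at most $D$, with weights at most $s$, give only finitely many spaces $\cA_s|_{[N]}$.

To see this, take $i=1,2,\dots$ in turn, express $R_i$ in terms of the brackets already modified, and replace each of its coefficients by its fractional part. This alters $b_i$ by an integer polynomial of weighted degree at most $w_i$ in $x$ and the earlier brackets, so none of the spaces $\cA_w$ changes. At the end all coefficients lie in $[0,1)$. The $b_i$ are then integer-valued functions which are bounded on $[N]$ in terms of $N,s,D$, and the claim follows.

It follows that the $\ell^\infty$ distance from $\phi|_{S'}$ to $\cA_s|_{S'}$ takes only finitely many values as $S'$ and the system vary. Apply Lemma \ref{approx-lem} with $\eps$ smaller than all of the nonzero ones. The distance is then zero, and since $\cA_s|_{S'}$ is a finite-dimensional vector space it contains $\phi|_{S'}$.
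\end{proof}

We now work towards Lemma \ref{approx-lem}, beginning with some notation that makes sense for any target $H$. Put $I=\{-N,\dots,N\}$. For $h\in I^s$ and $a\in H$, let $r_h(a)$ be the number of $x$ such that $(x,h)$ is a cube in $S$ and $\Delta_h\phi(x)=a$. The number of respected $(s+1)$-cubes is $\sum_{h,a}r_h(a)^2$. Call $a$ \emph{popular for $h$} if $r_h(a)\geq\kappa N$, where $\kappa=1/(2(s+1)3^sK)$. Since $\sum_ar_h(a)\leq N$, each $h$ has at most $1/\kappa$ popular values, and
\begin{equation}\label{unpop}
\sum_{h}\ \sum_{a\text{ not popular for }h}r_h(a)^2\leq\frac{N^{s+2}}{2(s+1)K}.
\end{equation}

The next lemma extends \cite[Lemma 3.2]{gt-equiv}.

\begin{lemma}\label{norm-lem}
Let $\phi$ be as in Proposition \ref{real-prop}. Define $f:[3NM]\to\C$ by
\[ f(x+2Ny)=e(\phi(x)y)\qquad(x\in S,\ y\in[M]), \]
and by $f=0$ elsewhere. Then $\|f\|_{U^{s+2}[3NM]}\geq K^{-O(1)}$ for all sufficiently large $M$.
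\end{lemma}

\begin{proof}
Call a cube $(x,h)$ in $S$ \emph{flat} if $\omega\mapsto\phi(x+\omega\cdot h)$ is a multilinear polynomial of degree at most $s$. Note that the coefficient of $\prod_{j\in J}\omega_j$ in this function is $\Delta_{(h_j)_{j\in J}}\phi(x)$. We first show that there are at least $K^{-O(1)}N^{s+3}$ flat $(s+2)$-cubes.

For $h\in I^{s+1}$ let $h^{(i)}$ be $h$ with its $i$th entry omitted. By \eqref{unpop}, at least $N^{s+2}/2K$ respected cubes $(x,h)$ have $\Delta_{h^{(i)}}\phi(x)$ popular for $h^{(i)}$ for every $i$. Sort these cubes according to $h$ and these $s+1$ values. There are at most $(3N/\kappa)^{s+1}$ classes, so by Cauchy--Schwarz at least $K^{-O(1)}N^{s+3}$ pairs $(x,h),(x',h)$ lie in a common class. For such a pair, $\phi(x+\omega\cdot h)$ and $\phi(x'+\omega\cdot h)$ have degree at most $s$, and their difference has degree at most $s-1$. Hence the $(s+2)$-cube $(x,(h,x'-x))$ is flat.

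The map $(x,y)\mapsto x+2Ny$ is a Fre\u{\i}man isomorphism on $[N]\times\Z$. An $(s+2)$-cube in the support of $f$ therefore consists of a cube $(x,h)$ in $S$ together with a cube $(y,k)$ in $[M]$. Its contribution to the sum defining the Gowers norm is
\[ e\Big(\sum_{\omega\in\{0,1\}^{s+2}}(-1)^{|\omega|}\phi(x+\omega\cdot h)(y+\omega\cdot k)\Big). \]
Fix $(x,h)$. The phase is a linear form in $(y,k)$, which ranges over $\gg M^{s+3}$ lattice points forming the intersection of $\Z^{s+3}$ with a convex set of diameter $O(M)$. If some coefficient of the form is not an integer, then summing first over the corresponding variable shows that the total is $O_\phi(M^{s+2})$. Otherwise every term equals $1$. The latter happens for flat cubes, since the alternating sum over $\{0,1\}^{s+2}$ of a polynomial of degree at most $s+1$ is zero.

The whole sum is thus at least $K^{-O(1)}(NM)^{s+3}-O_{\phi,N}(M^{s+2})$. To obtain $\|f\|^{2^{s+2}}_{U^{s+2}[3NM]}$ we divide by the number of $(s+2)$-cubes in $[3NM]$, which is at most $(3NM)^{s+3}$.
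\end{proof}

We use the language of filtered nilmanifolds from \cite{gt-nil,leng,lss}. Let $G/\Gamma$ be a nilmanifold of degree $s+1$, dimension $d$ and complexity at most $Q$, where $Q>10$. It comes with a Mal'cev basis $X_1,\dots,X_d$ of the Lie algebra $\g$, whose structure constants are rationals of height at most $Q$. We have $\exp(X_j)\in\Gamma$, and there are integers $1\leq v_1\leq\dots\leq v_d\leq s+1$ such that the $i$th group $G_i$ of the filtration has Lie algebra $\operatorname{span}\{X_j:v_j\geq i\}$. Polynomial sequences are the maps $n\mapsto\prod_{i=0}^{s+1}g_i^{\binom ni}$ with $g_i\in G_i$. They form a group, which is preserved by integer affine changes of variable. Lipschitz norms include the supremum norm.

Let $|a|$ be the largest absolute value of a coordinate of $\log a$. We write $Q_*$ for any quantity of the form $Q^{(2d)^{O(1)}}$. The following standard facts come from \cite[Appendix A]{gt-nil}, with the dependence on $d$ as in \cite[Appendix B]{leng}.
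\begin{enumerate}
\item[(a)] The group operations, and the changes between the coordinates of $\log a$ and the Mal'cev coordinates of $a$, are polynomials of bounded degree with coefficients at most $Q_*$. On $\{|a|\leq Q\}$, and on the ball of radius $Q$ about $\id$, the metric of $G$ is within a factor $Q_*$ of the distance in coordinates.
\item[(b)] If $|a|\leq Q$, then left translation by $a$ is $Q_*$-Lipschitz on $G/\Gamma$.
\item[(c)] Let $G'$ be a $Q$-rational subgroup, that is, a connected subgroup whose Lie algebra has a basis with rational coordinates of height at most $Q$. Then every element of $G'$ lies in $a(G'\cap\Gamma)$ for some $a\in G'$ with $|a|\leq Q_*$.
\item[(d)] If $\theta$ is a $Q$-rational polynomial sequence, then $\theta(n)\Gamma$ is periodic with period at most $Q_*$.
\end{enumerate}

We need two results of Leng, Sah and Sawhney. The first is \cite[Theorem 1.2]{lss}. The second is a special case of \cite[Corollary 5.5]{lss}, and rests on Leng's equidistribution theorem \cite{leng}.

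\begin{theorem}[Inverse theorem]\label{inverse}
Suppose that $f:[N']\to\C$ satisfies $|f|\leq1$ and $\|f\|_{U^{s+2}[N']}\geq1/K$. Then there are a nilmanifold $G/\Gamma$ of degree $s+1$, dimension at most $\LL$ and complexity at most $e^{\LL}$, a polynomial sequence $g$, and a function $F$ of Lipschitz norm at most $e^{\LL}$, such that
\[ |\E_{n\in[N']}f(n)\overline{F(g(n)\Gamma)}|\geq e^{-\LL}. \]
\end{theorem}

\begin{theorem}[Factorisation]\label{factor}
Let $G/\Gamma$ be as above, and let $T$ be the central subgroup $\exp(\R X_d)$. Let $F$ have Lipschitz norm at most $Q$ and satisfy $F(\exp(tX_d)z)=e(-t)F(z)$. Suppose that $M\geq Q_*$, that $g$ is a polynomial sequence with $g(0)=\id$, and that $|\E_{y\in[M]}F(g(y)\Gamma)|\geq1/Q$. Then $g=\sigma g'\theta$, where the three factors are polynomial sequences equal to $\id$ at $0$, and
\begin{itemize}
\item the distance from $\sigma(y-1)$ to $\sigma(y)$ is at most $Q_*/M$ for $y\in[M]$;
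\item $g'$ takes values in a $Q_*$-rational subgroup $G'$ with $G'\cap T=\{\id\}$;
\item $\theta$ is $Q_*$-rational.
\end{itemize}
\end{theorem}

We define integer and fractional parts on $G$ as follows. Given $a\in G$, put $a_0=a$. For $j=1,\dots,d$ let $n_j$ be the integer part of the $j$th coordinate of $\log a_{j-1}$, and put
\begin{equation}\label{reduce}
a_j=a_{j-1}\exp(-n_jX_j).
\end{equation}
By the Baker--Campbell--Hausdorff formula this subtracts $n_j$ from the $j$th coordinate and leaves the earlier coordinates alone. Set $\{a\}=a_d$ and $\lfloor a\rfloor=\exp(n_dX_d)\cdots\exp(n_1X_1)$. Then $a=\{a\}\lfloor a\rfloor$, $|\{a\}|\leq1$ and $\lfloor a\rfloor\in\Gamma$.

The following lemma says that a frequency of a nilsequence can be read off from a single point of the orbit.

\begin{lemma}[Frequencies of nilsequences]\label{freq-lem}
There is a list of at most $Q_*$ quadruples $(q,\gamma,\lambda,\rho)\in\N\times\Gamma\times\g^*\times\R$, depending only on $G/\Gamma$ and $Q$, with the following property. Let $M\geq Q_*$, let $F$ have Lipschitz norm at most $Q$, let $u$ be a polynomial sequence with $u(0)=\id$, and let $\beta\in[0,1]$ satisfy
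\[ |\E_{y\in[M]}e(-\beta y)F(u(y)\Gamma)|\geq1/Q. \]
Then for some quadruple on the list
\[ \big|\beta-\lambda\big(\log(\{u(q)\}\gamma)\big)-\rho\big|\leq Q_*/M. \]
\end{lemma}

\begin{proof}
Give $G\times\R$ the lattice $\Gamma\times\Z$ and the filtration $G_i\times\R$, $i\leq s+1$, and append the generator of $\R$ to the Mal'cev basis. Theorem \ref{factor} applies to the function $F(z)e(-t)$, whose Lipschitz norm is $O(Q)$. It gives
\[ (u(y),\beta y)=\sigma(y)g'(y)\theta(y), \]
where $g'$ takes values in a $Q_*$-rational subgroup $G'$ meeting $\{\id\}\times\R$ trivially. The Lie algebra of $G'$ is therefore contained in the graph of a linear functional $\lambda':\g\to\R$. By Cramer's rule we may take the coefficients of $\lambda'$ to be rationals of height at most $Q_*$.

By (d), and since $\theta(0)=\id$, there is a positive integer $q\leq Q_*$ with $\theta(q)\in\Gamma\times\Z$. We may assume $M$ large enough that $q\leq M$. By (c) there is $a\in G'$ with $|a|\leq Q_*$ and $g'(q)\in a(\Gamma\times\Z)$. Thus $\sigma(q)a$ and $(u(q),\beta q)$ lie in the same left coset of the lattice, and we may write
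\[ \sigma(q)a=(\{u(q)\}\gamma,\ \beta q-n) \]
with $\gamma\in\Gamma$ and $n\in\Z$.

The element $\sigma(q)$ is within $Q_*/M$ of the identity. Hence, by (a), we have $|\gamma|,|n|\leq Q_*$, and $\log(\sigma(q)a)$ is within $Q_*/M$ of $\log a$. As $\log a$ lies on the graph of $\lambda'$, it follows that
\[ \big|\beta q-n-\lambda'\big(\log(\{u(q)\}\gamma)\big)\big|\leq Q_*/M. \]
Take $\lambda=\lambda'/q$ and $\rho=n/q$. There are at most $Q_*$ possibilities for each of $q$, $\gamma$, $\lambda'$ and $n$.
\end{proof}

Next we compute how these formulae depend on the starting point of the orbit. It is familiar that coordinates of orbits on nilmanifolds are bracket expressions \cite{bl}, and that differencing shifts the filtration by one place \cite{gt-nil}. We need both facts at once.

\begin{lemma}[Saving one degree]\label{degree-lem}
Let $g$ be a polynomial sequence in $G$, and let $m\in\Z$, $\gamma\in G$ and $\lambda\in\g^*$. Put
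\[ c(x)=\{g(x)\}^{-1}g(x+m)\lfloor g(x)\rfloor^{-1}. \]
Then the function $x\mapsto\lambda(\log(\{c(x)\}\gamma))$ lies in $\cA_s$ for some bracket system of size at most $2d$.
\end{lemma}

\begin{proof}
Given a bracket system and $i\in\{0,1\}$, let $\mathfrak{l}_i$ be the space of maps $x\mapsto\sum_jp_j(x)X_j$ with $p_j\in\cA_{v_j-i}$. We have $\cA_w\cA_{w'}\subseteq\cA_{w+w'}$, and $[X_j,X_k]$ involves only those $X_l$ with $v_l\geq v_j+v_k$. It follows that $\mathfrak{l}_0$ is a nilpotent Lie algebra in which $\mathfrak{l}_1$ is an ideal. Hence $\cG_0=\exp\mathfrak{l}_0$ is a group of maps $\Z\to G$, and $\cG_1=\exp\mathfrak{l}_1$ is a normal subgroup containing the constant maps. Both groups can only grow when brackets are added to the system.

If $a\in\cG_i$, then after adding at most $d$ brackets we have $\{a\},\lfloor a\rfloor\in\cG_i$. Indeed, suppose that $a_{j-1}\in\cG_i$ in \eqref{reduce}. Then $n_j$ is the integer part of an element of $\cA_{v_j-i}$. It is constant if $v_j=i$, and otherwise we add it as a bracket of weight $v_j-i$. In either case $\exp(n_jX_j)$ and $a_j$ lie in $\cG_i$.

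Start with the empty system. The Taylor expansion shows that $g\in\cG_0$, so the $j$th coordinate of $\log g(x)$ is an ordinary polynomial of degree at most $v_j$. Therefore $\log g(x+m)-\log g(x)$ lies in the ideal $\mathfrak{l}_1$, and so $g(x)^{-1}g(x+m)$ lies in $\cG_1$. Add at most $d$ brackets to make $\lfloor g\rfloor\in\cG_0$. By normality,
\[ c(x)=\lfloor g(x)\rfloor\cdot g(x)^{-1}g(x+m)\cdot\lfloor g(x)\rfloor^{-1} \]
lies in $\cG_1$. After adding at most $d$ more brackets we have $\{c\}\gamma\in\cG_1$. Since $v_j-1\leq s$ for all $j$, every coordinate of $\log(\{c\}\gamma)$ lies in $\cA_s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx-lem}]
After an affine change of the target we may assume that $\phi$ takes values in $[0,1]$. Let $M$ be large, and apply Theorem \ref{inverse} to the function in Lemma \ref{norm-lem}. We obtain $G/\Gamma$, $g$ and $F$, with bounds independent of $M$, such that
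\[ |\E_{y\in[M]}e(-\phi(x)y)F(g(x+2Ny)\Gamma)|\geq e^{-\LL} \]
for at least $e^{-\LL}N$ values of $x\in S$. For each such $x$ put
\[ u_x(y)=\{g(x)\}^{-1}g(x+2Ny)\lfloor g(x)\rfloor^{-1},\qquad F_x(z)=F(\{g(x)\}z). \]
Then $u_x$ is a polynomial sequence with $u_x(0)=\id$, and $F_x(u_x(y)\Gamma)=F(g(x+2Ny)\Gamma)$. By (b), the Lipschitz norm of $F_x$ is at most $e^{\LL}$.

Apply Lemma \ref{freq-lem} with $Q=e^{\LL}$ and $\beta=\phi(x)$. Since $d\leq\LL$, we have $Q_*\leq e^{\LL}$. The list does not depend on $x$, so a single quadruple satisfies
\[ \big|\phi(x)-\lambda\big(\log(\{u_x(q)\}\gamma)\big)-\rho\big|\leq e^{\LL}/M \]
for at least $e^{-\LL}N$ values of $x$. By Lemma \ref{degree-lem} with $m=2Nq$, the function being compared with $\phi$ lies in $\cA_s$ for a system of size at most $2d$. It remains to choose $M$ so large that $e^{\LL}/M\leq\eps$.
\end{proof}

\section{The general case}\label{general-sec}

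The next result reduces an arbitrary target to a lattice of small rank.

\begin{proposition}\label{lift-prop}
Let $\phi:S\to H$ be as in Theorem \ref{main}. Then there are a set $S_1\subseteq S$, elements $a_1,\dots,a_r\in H$ with $r\leq\LL$, and an $e^{\LL}$-approximate polynomial $(\phi_1,\dots,\phi_r):S_1\to\Z^r$ of degree $s$, such that $\phi=\phi_1a_1+\dots+\phi_ra_r$ on $S_1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Choose real numbers $\tau_1,\dots,\tau_r$ linearly independent over $\Q$. The map $\sum_i\tau_i\phi_i$ is an $e^{\LL}$-approximate polynomial of degree $s$. By Proposition \ref{real-prop} it agrees with some $p\in\cA_s$ on a set $S'$ of size at least $e^{-\LL}N$, for a bracket system of size at most $\LL$.

Let $\pi_i:\R\to\Q$ be a $\Q$-linear map with $\pi_i(\tau_i)=1$ and $\pi_i(\tau_j)=0$ for $j\neq i$. Write $p$ as a combination of monomials in $x$ and the brackets, and apply $\pi_i$ to the coefficients to get $p_i\in\cA_s$. The monomials are integer-valued, so $\phi_i=p_i=\lfloor p_i\rfloor$ on $S'$. Add the functions $\lfloor p_i\rfloor$ to the system as brackets of weight $s$, and take $\psi=\sum_i\lfloor p_i\rfloor a_i$.
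\end{proof}

For the proof of Proposition \ref{lift-prop} we need to pass to subsets without losing too many respected cubes. Fix $s$ and a map $\phi$ on a finite subset $S$ of any abelian group. For $T\subseteq S$ define $\|T\|\geq0$ by letting $\|T\|^{2^{s+1}}$ be the number of $(s+1)$-cubes in $T$ that $\phi$ respects.

\begin{lemma}\label{greedy-lem}
\textup{(i)} Given sets $T_\omega\subseteq S$, at most $\prod_\omega\|T_\omega\|$ respected cubes have $x+\omega\cdot h\in T_\omega$ for every $\omega$. Consequently $\|T\cup T'\|\leq\|T\|+\|T'\|$.

\textup{(ii)} Let $\tau,\eta>0$ and let $\mathcal{P}$ be a family of sets. Suppose that every $T\subseteq S$ with $\|T\|\geq\tau$ contains a member of $\mathcal{P}$ of size at least $\eta|S|$. Then $S$ is the disjoint union of at most $1/\eta$ members of $\mathcal{P}$ and a set $S_0$ with $\|S_0\|<\tau$. If $\tau=\|S\|/2$, then one of these members $T$ has $\|T\|\geq\eta\|S\|/2$.
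\end{lemma}

\begin{proof}
By orthogonality, the count in (i) is the average over characters $\chi$ of $H$ of the unnormalised Gowers inner product of the functions $1_{T_\omega}\cdot(\chi\circ\phi)$. The bound follows from the Gowers--Cauchy--Schwarz inequality and H\"older's inequality. Summing it over all choices of $T_\omega\in\{T,T'\}$ gives the triangle inequality. For (ii), remove members of $\mathcal{P}$ of size at least $\eta|S|$ until the remaining set $S_0$ has $\|S_0\|<\tau$, and then use (i).
\end{proof}

We use Fre\u{\i}man's theorem in the following form.

\begin{lemma}\label{sanders-lem}
Let $A$ be a finite nonempty subset of an abelian group, containing at least $|A|^3/K$ additive quadruples, such that $A-A$ has no nonzero element of finite order. Then there is a proper progression $P$ of dimension at most $\LL$ with $|A\cap P|\geq e^{-\LL}\max(|A|,|P|)$.
\end{lemma}

\begin{proof}
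The Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality (see \cite{tao-vu}) give $B\subseteq A$ with $|B|\geq K^{-O(1)}|A|$ and $|3B-2B|\leq K^{O(1)}|B|$. By \cite[Theorem 1.1]{sanders}, the set $2B-2B$ contains a proper symmetric coset progression $U+P$ of dimension at most $\LL$ and size at least $e^{-\LL}|B|$. Here $U$ is a finite subgroup and $P$ is a proper progression.

The hypothesis on $A-A$ gives $|B+U|=|B||U|$, so $|U|\leq K^{O(1)}$ and $|P|\geq e^{-\LL}|A|$. Since $|B-P|\leq K^{O(1)}|B|$, some translate of $P$ contains at least $K^{-O(1)}|P|$ points of $B$.
\end{proof}

We also need to know that a few random points of a dense subset of a box have a fair chance of generating one more. The bound must not depend on the side lengths. The proof is in Appendix \ref{random-app}.

\begin{lemma}\label{random-lem}
Let $r\geq1$ and let $E$ have density at least $\eta$ in $[L_1]\times\dots\times[L_r]$. Let $t\geq6r+1$, and choose $z_0,\dots,z_t$ uniformly and independently from $E$. Then with probability at least $(\eta/2r)^{O(r^2)}$ the vector $(1,z_0)$ is an integer combination of $(1,z_1),\dots,(1,z_t)$.
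\end{lemma}

As in Gowers's work \cite{gowers}, a popular value of $\Delta_h\phi$ is approximately additive in each coordinate of $h$. We record this in a form that passes to tuples of functions. Let $\Omega\subseteq I^j$ and $\Psi:\Omega\to H$. Say that $\Psi$ is \emph{$\delta$-coherent} if for each axis-parallel line $\ell$, identified with $I$ through its free coordinate, there is a finitely supported positive definite function $R:\Z\times H\to[0,\infty)$ such that
\[ \sum_{a\in H}R(h,a)\leq1_I(h)\quad(h\in\Z),\qquad R(h,\Psi(h))\geq\delta\quad(h\in\ell\cap\Omega). \]
If $\Psi_1,\dots,\Psi_t$ are $\delta$-coherent on a common domain, then $(\Psi_1,\dots,\Psi_t)$ is a $\delta^t$-coherent map to $H^t$. Indeed, one may use the function $\prod_iR_i(h,a_i)$, which is positive definite by the Schur product theorem.

\begin{lemma}\label{coherent-lem}
Let $0\leq j\leq s$, let $\Omega\subseteq I^j$ have size at least $N^j/K$, and let $\Psi:\Omega\to H$ be $(1/K)$-coherent. Then some subgroup of $H$ with at most $\LL$ generators contains $\Psi(h)$ for at least $e^{-\LL}N^j$ points $h\in\Omega$.
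\end{lemma}

\begin{proof}
We use induction on $j$, for all $H$ simultaneously. The case $j=0$ is trivial.

Let $j\geq1$ and write the points of $I^j$ as $(h',h)$ with $h'\in I^{j-1}$. For $\gg N^{j-1}/K$ values of $h'$, the graph
\[ A=\{(h,\Psi(h',h)):(h',h)\in\Omega\}\subseteq\Z\times H \]
has $\gg N/K$ points. Fix such an $h'$ and let $R$ be the function attached to the corresponding line. On the compact dual of $\Z\times H$ we have $0\leq\widehat R\leq3N$ and $\int\widehat R=R(0,0)\leq1$. Hence
\[ \frac{|A|}{K}\leq\sum_{z\in A}R(z)\leq\|\widehat{1_A}\|_4\|\widehat R\|_{4/3}\leq(3N)^{1/4}\|\widehat{1_A}\|_4. \]
Thus $A$ has at least $K^{-O(1)}|A|^3$ additive quadruples. As $A$ is a graph over $\Z$, Lemma \ref{sanders-lem} applies and gives a progression $P$.

Now apply Lemma \ref{random-lem} to the coordinate vectors of the points of $A\cap P$, using the same $t\leq\LL$ for every $h'$. We find at least $e^{-\LL}N^{t+1}$ tuples $(h_0,\dots,h_t)$ such that all the points $(h',h_i)$ lie in $\Omega$ and
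\begin{equation}\label{generate}
\Psi(h',h_0)\in\langle\Psi(h',h_1),\dots,\Psi(h',h_t)\rangle.
\end{equation}

Sum over $h'$, and fix $h_1,\dots,h_t\in I$ by the pigeonhole principle. This leaves a set $\Omega'\subseteq I^{j-1}$ of size at least $e^{-\LL}N^{j-1}$ such that, for each $h'\in\Omega'$, these conditions hold for at least $e^{-\LL}N$ values of $h_0$. The map
\[ \Psi'(h')=(\Psi(h',h_1),\dots,\Psi(h',h_t)) \]
from $\Omega'$ to $H^t$ is $K^{-t}$-coherent, and $K^t\leq e^{\LL}$. By induction, a subgroup of $H^t$ with at most $\LL$ generators contains $\Psi'(h')$ for at least $e^{-\LL}N^{j-1}$ points $h'\in\Omega'$. The coordinates of these generators are at most $t\LL$ elements of $H$, and by \eqref{generate} the subgroup they generate has the required property.
\end{proof}

\begin{lemma}[Few generators]\label{rank-lem}
Let $s\geq0$ and let $\phi:S\to H$ be a $K$-approximate polynomial of degree $s$, where $S\subseteq[N]$. Then some subgroup of $H$ with at most $\LL$ generators contains $\phi(x)$ for at least $e^{-\LL}N$ values of $x\in S$.
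\end{lemma}

\begin{proof}
If $s=0$, then $\phi(x)=\phi(x')$ for at least $N^2/K$ pairs, so $\phi$ takes some value at least $N/K$ times.

Let $s\geq1$. By \eqref{unpop}, at least $N^s/2K$ points $h\in I^s$ have a popular value. Choose one for each such $h$ and call it $\Psi(h)$. We claim that $\Psi$ is $\kappa$-coherent. Consider a line on which the fixed coordinates form a tuple $h'$, and let $B\subseteq[N]\times H$ be the graph of $\Delta_{h'}\phi$ on the set where it is defined. The function
\[ R(k,a)=\frac1N\,|\{(z,z')\in B^2:z'-z=(k,a)\}|=\frac{r_{(h',k)}(a)}{N} \]
has all the required properties.

Let $H_1$ be the subgroup given by Lemma \ref{coherent-lem}. The reduction of $\phi$ modulo $H_1$ respects at least $e^{-\LL}N^s\cdot\kappa N$ of the $s$-cubes in $S$, so it is an $e^{\LL}$-approximate polynomial of degree $s-1$. Apply the inductive hypothesis to it, and take the preimage in $H$ of the resulting subgroup of $H/H_1$.
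\end{proof}

\begin{proof}[Proof of Proposition \ref{lift-prop}]
Lemma \ref{rank-lem} applies, with $O(K)$ in place of $K$, to every $T\subseteq S$ with $\|T\|\geq\|S\|/2$. Lemma \ref{greedy-lem}(ii) therefore gives a set $T$ with $\|T\|\geq e^{-\LL}\|S\|$ whose image lies in a subgroup with at most $\LL$ generators. Write this subgroup as $\langle a_1\rangle\oplus\dots\oplus\langle a_r\rangle$ with $r\leq\LL$. On $T$ write $\phi=\sum_i\phi_ia_i$ with $\phi_i$ integer-valued, taking $0\leq\phi_i<n_i$ whenever $a_i$ has finite order $n_i$.

Divide $T$ into at most $2^{sr}$ classes according to the values of $\lfloor2^s\phi_i/n_i\rfloor$ for these $i$. By Lemma \ref{greedy-lem}(i), one class $S_1$ has $\|S_1\|\geq e^{-\LL}\|S\|$. Let $(x,h)$ be an $(s+1)$-cube in $S_1$ that $\phi$ respects. If $a_i$ has infinite order, then $\Delta_h\phi_i(x)=0$. Otherwise $\Delta_h\phi_i(x)$ is a multiple of $n_i$. It is also a sum of $2^s$ differences, each less than $n_i/2^s$ in absolute value, so again it is zero. Thus $(\phi_1,\dots,\phi_r)$ respects at least $e^{-\LL}N^{s+2}$ cubes in $S_1$.
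\end{proof}

\section{Other domains and other hypotheses}\label{further-sec}

\begin{proof}[Proof of Theorem \ref{freiman}]
An $(s+1)$-cube is determined by one two-dimensional face and $s-1$ further vertices. Hence any $T\subseteq A$ with $\|T\|\geq\|A\|/2$ has $\gg|A|^3/K$ additive quadruples. By Lemmas \ref{sanders-lem} and \ref{greedy-lem}(ii), there are a proper progression $P$ of dimension $r\leq\LL$ with $e^{-\LL}|A|\leq|P|\leq e^{\LL}|A|$, and a set $T\subseteq A\cap P$ with $\|T\|\geq e^{-\LL}\|A\|$.

Cut each side $[L_i]$ of $P$ into two intervals of diameter at most $(L_i-1)/2$. At the cost of a factor $2^r$ in $\|T\|$, we may assume that $T$ lies in one of the resulting pieces. If $l,l',l'',l'''$ are the coordinate vectors of an additive quadruple in $T$, then $l+l'-l''-l'''$ is a difference of two points of $\prod_i[L_i]$, and so it vanishes by properness. Thus cubes in $T$ lift to cubes in $\Z^r$.

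The affine map $\iota(l)=1+\sum_i(l_i-1)L_1\cdots L_{i-1}$ is a bijection from $\prod_i[L_i]$ to $[\,|P|\,]$, and it sends cubes to cubes. It therefore transports $\phi|_T$ to an $e^{\LL}$-approximate polynomial of degree $s$ on a subset of $[\,|P|\,]$. Apply Theorem \ref{main}, and compose the resulting bracket polynomial with $\iota$.
\end{proof}

Our first corollary is the analogue of covering a set of small doubling by few progressions.

\begin{corollary}[A short list]
For any $\phi:[N]\to H$ there are at most $e^{\LL}$ bracket polynomials $\psi_j$, of degree $s$ and size at most $\LL$, with the following property. For all but $N^{s+2}/K$ of the $(s+1)$-cubes respected by $\phi$, every vertex $x$ satisfies $\phi(x)=\psi_j(x)$ for some $j$.
\end{corollary}

\begin{proof}
Put $V=N^{(s+2)/2^{s+1}}$, so that $\|[N]\|\leq V$. Combine Theorem \ref{main} with Lemma \ref{greedy-lem}(ii), taking $\tau=V/(2^{s+1}K)$. By Lemma \ref{greedy-lem}(i), at most $2^{s+1}\tau V^{2^{s+1}-1}=N^{s+2}/K$ respected cubes have a vertex in $S_0$.
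\end{proof}

Because the target is arbitrary, one bracket system can describe all the Fre\u{\i}man polynomials on a given set.

\begin{corollary}[A universal system]
Let $S\subseteq[N]$ with $|S|\geq N/K$. There are a set $S'\subseteq S$ of size at least $e^{-\LL}N$ and a bracket system $b_1,\dots,b_D$, with $D\leq\LL$ and weights at most $s$, with the following property. Every map from $S$ to an abelian group that respects all the $(s+1)$-cubes in $S$ has the form $\sum_ib_i(x)a_i$ on $S'$.
\end{corollary}

\begin{proof}
Let $H$ be the free abelian group on $S$, modulo the alternating sums of the vertices of the $(s+1)$-cubes in $S$. By Cauchy--Schwarz there are at least $K^{-O(1)}N^{s+2}$ such cubes, so Theorem \ref{main} applies to the natural map $S\to H$. Every map as in the statement is the composition of this one with a homomorphism.
\end{proof}

Finally, cubes may be replaced by arithmetic progressions. This gives a one percent version of Fr\'echet's functional equation.

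\begin{corollary}[Progressions]
Let $\phi_0,\dots,\phi_{s+1}:[N]\to H$, and suppose that
\[ \phi_0(x)+\phi_1(x+h)+\dots+\phi_{s+1}(x+(s+1)h)=0 \]
for at least $N^2/K$ pairs $(x,h)$. Then each $\phi_j$ agrees at $e^{-\LL}N$ points or more with a bracket polynomial of degree $s$ and size at most $\LL$.
\end{corollary}

\begin{proof}
Detect the equation with the characters $\chi$ of $H$, and apply the generalised von Neumann inequality \cite[Chapter 11]{tao-vu}. This shows that the average of $\|\chi\circ\phi_j\|_{U^{s+1}[N]}$ over $\chi$ is $\gg1/K$. By H\"older's inequality and orthogonality, $\phi_j$ is a $K^{O(1)}$-approximate polynomial of degree $s$.
\end{proof}

\appendix

\section{The converse}\label{converse-app}

\begin{proposition}
Suppose that $\phi$ agrees at $\eta N$ points of $[N]$ with a bracket polynomial of degree $s$ and size $D$. Then $\phi$ respects $\gg(2^{-sD}\eta)^{2^{s+1}}N^{s+2}$ cubes of dimension $s+1$.
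\end{proposition}

\begin{proof}
Let $R_i$ be as in Definition \ref{bracket-def}, regarded as a function of $x$. By the pigeonhole principle there is a set $E$ of at least $2^{-sD}\eta N$ points of agreement on which each fractional part $R_i-b_i$ lies in a fixed half-open interval of length $2^{-s}$. By Cauchy--Schwarz, $E$ contains the stated number of cubes. Fix one of them, $(x,h)$.

We show by induction on $i$ that $b_i(x+\omega\cdot h)$ has degree at most $w_i$ in $\omega$. The inductive hypothesis gives this for $R_i(x+\omega\cdot h)$. On a face of dimension $w_i+1$, the alternating sum of $b_i$ therefore equals that of $b_i-R_i$. It is an integer of absolute value less than $2^{w_i}2^{-s}\leq1$, so it is zero. This completes the induction. As $w_i\leq s$, each $b_i$ respects the cube, and hence so does $\phi$.
\end{proof}

\section{Random points in boxes}\label{random-app}

Here we prove Lemma \ref{random-lem}. Large primes are handled one coordinate at a time, in the manner of Ekedahl's sieve.

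Put $m=6r$ and $W=\lceil16(r+1)/\eta^2\rceil$. We use only $z_0,\dots,z_{m+1}$. Fixing the coordinates with $L_j\leq W^2$ divides the box into at most $W^{2r}$ slices. Choose the slice containing the most points of $E$. The set $E$ has density at least $\eta$ in this slice, and $z_0,\dots,z_{m+1}$ all lie in it with probability at least $W^{-2r(m+2)}$. We condition on this event and delete the fixed coordinates, which are constant multiples of the initial coordinate $1$. The remaining sides may be ordered as $W^2<L_1\leq\dots\leq L_{r'}$, where $0\leq r'\leq r$.

Suppose for the moment that $z_1,\dots,z_m$ are uniform in the whole slice. The matrix with rows $(1,z_i)$ has columns $c_0=(1,\dots,1)$ and $c_1,\dots,c_{r'}$, where the $c_j$ are independent and $c_j$ is uniform in $[L_j]^m$. For $j\geq1$ put
\[ \Lambda_j=\Z^m\cap\operatorname{span}_\Q(c_0,\dots,c_{j-1}). \]
Let $q_j$ be the largest $q$ with $c_j\in\Lambda_j+q\Z^m$, with $q_j=\infty$ if $c_j\in\Lambda_j$. If $q_1,\dots,q_j$ are finite, their product is the greatest common divisor of the maximal minors of $(c_0,\dots,c_j)$. In particular $q_j\leq(j+1)!L_j^j\leq L_j^{2r}$. If all the $q_j$ are finite, the rows generate a subgroup of index $q_1\cdots q_{r'}$ in $\Z^{r'+1}$.

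Consider the first $j$, if any, with $q_j>W$. An integer greater than $W$ has a prime factor greater than $W$ or a divisor in $(W,W^2]$. So, whether or not $q_j$ is finite, we have $c_j\in\Lambda_j+q\Z^m$ for some $q$ which is either an integer in $(W,L_j]$ or a prime in $(L_j,L_j^{2r}]$. Condition on the earlier columns, and note that $\Lambda_j$ has rank at most $r$.

If $q\leq L_j$, then $\Lambda_j$ occupies at most $q^r$ classes modulo $q$, and $c_j$ lies in each with probability at most $(2/q)^m$. If $q>L_j$ is prime, then a vector in $\Lambda_j$ modulo $q$ is determined by some $r$ of its coordinates, so $c_j$ is such a vector with probability at most $L_j^{r-m}$. The probability that some $q_j$ exceeds $W$ is therefore at most
\[ \sum_{j=1}^{r'}\Big(2^m\sum_{q>W}q^{-5r}+L_j^{-3r}\Big)\leq2r\Big(\frac4W\Big)^{3r}\leq\frac{\eta^m}{2}. \]

Now let $z_1,\dots,z_m$ be uniform in the part of $E$ lying in the slice. This multiplies the probability of any event by at most $\eta^{-m}$. So with probability at least $1/2$ the vectors $(1,z_1),\dots,(1,z_m)$ generate a subgroup of index at most $W^r$. In that case, by Cauchy--Schwarz, the independent vectors $(1,z_0)$ and $(1,z_{m+1})$ lie in the same coset of this subgroup with probability at least $W^{-r}$.

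Altogether the probability in the lemma is at least $\frac12W^{-r-2r(m+2)}=(\eta/2r)^{O(r^2)}$.\qed

\end{document}
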